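\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\con}[1]{{=}(#1)}
\newcommand{\exc}{\,|\,}

\newtheorem{theo}{Theorem}[section]
\newdefinition{defin}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{A Trichotomy for Database Dependencies in Team Semantics\\
\large{First order logic, fixed point logic, or NP}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, over finite models, all the logics obtained by adding to first order logic atoms defined by \emph{embedded dependencies}, that is, by finite sets of tuple generating dependencies, equality generating dependencies and negative constraints. Over sentences, every such logic is equivalent to first order logic, to inclusion logic (least fixed point logic), or to independence logic (NP). Over formulas there are exactly four such logics, up to constancy and possibility atoms. Two closure conditions determine which case holds. They are decidable for weakly acyclic dependencies, while the classification is undecidable in general. If disjunctive dependencies are admitted, the three logics are replaced by a continuum.
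\end{abstract}

\end{frontmatter}

\section{Introduction}

Database Theory knows many ways in which the columns of a table can constrain one another: functional, inclusion, exclusion, multivalued and join dependencies are only the most familiar. Nearly all of them have the same logical shape. They say that whenever certain rows are present, some other rows must be present too, or some values must be equal, or a contradiction follows. Constraints of this shape are called \emph{embedded dependencies} \cite{ahv95,fagin82}.

\emph{Team semantics} \cite{hodges97,vaananen07} evaluates formulas over sets of assignments, and so it turns every such constraint into an atomic formula which can be added to first order logic. The effect varies greatly with the constraint. Constancy atoms add nothing over sentences \cite{galliani12}. Inclusion atoms give, over finite models, least fixed point logic \cite{gh13}. Dependence, exclusion and independence atoms give all of existential second order logic \cite{vaananen07,galliani12,gv13}.

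Galliani \cite{galliani12} proposed a systematic comparison of the logics which arise from database dependencies, and proved that independence logic contains all those which arise from tuple and equality generating ones. What lies below this upper bound has remained open. In \cite{galliani25} he asks for a general and effective classification of dependencies, and of their combinations, into those which yield first order logic, those which yield existential second order logic, and those which yield something in between.

In this work we give this classification for embedded dependencies over finite models. It turns out that \emph{there is exactly one logic in between}. For every family $\DD$ of embedded dependencies, the sentences of $\FO(\DD)$ have precisely the expressive power of first order logic, of least fixed point logic, or of existential second order logic (Corollary \ref{coro:tri}). Thus, if such a logic defines one property which is not first order, then it defines all fixed point properties; and if it defines one more, then it defines all of NP. No complexity theoretic assumption is involved. Over formulas, and up to two weak kinds of atoms, the only logics are first order logic and the three logics introduced in \cite{galliani12}: inclusion logic, exclusion logic and inclusion/exclusion logic (Theorem \ref{theo:class}). As is customary for inclusion and exclusion atoms, our atoms take tuples of variables as arguments. For atoms of fixed arity we still obtain a trichotomy of data complexity (Corollary \ref{coro:complexity}).

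The closest earlier results concern the lowest level. Upwards closed first order atoms do not increase the expressive power of sentences \cite{galliani15}. Among domain independent atoms, those with this property have been characterized in the downwards closed case \cite{galliani19a}, in the union closed case \cite{galliani22}, and for disjunctive embedded dependencies \cite{galliani25}. These characterizations concern arbitrary models, and they do not identify the logic which results when the expressive power does increase. There are also general upper bounds: first order atoms which hold of the empty team are definable in dependence logic if they are downwards closed \cite{kv09}, and in inclusion logic if they are union closed \cite{gh13}. The boundary of tractability has been studied for syntactic fragments of the standard logics \cite{dkrv22}. What has been missing is a lower bound which applies to an arbitrary dependency.

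We prove two such bounds. A dependency which is not \emph{almost downwards closed} defines all inclusion atoms, and one which is not \emph{almost union closed} defines all exclusion atoms. The second is the harder one. A failure of union closure is a single conflict between two relations, whereas an exclusion atom requires an independent conflict for every tuple of the model. We cannot simply place conflicts side by side, because the dependency may demand rows which link them, and then further rows which link those. All these rows must fit into a relation of polynomial size, described without an order and before it is known which side of each conflict will be taken. We achieve this by means of direct products and of an extension argument for Lipschitz functions with small support (Lemma \ref{lemma:sums}).

Section \ref{sect:team} recalls the known results that we need. Section \ref{sect:dep} introduces the closure conditions and our tool for defining atoms. Section \ref{sect:lower} proves the lower bounds, and Section \ref{sect:defin} proves the matching upper bounds and the classification. Finally, Section \ref{sect:limits} shows that the classification is effective for weakly acyclic dependencies but not in general, and that it fails if we admit either infinite models or disjunctive dependencies.

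\section{Team semantics}
\label{sect:team}

In this section we fix our notation and recall what is known about the logics which will appear in the classification. Except in Proposition \ref{propo:inf}, \emph{all models and relations are finite}. Models have at least two elements, and we write $M$ both for a model and for its domain.

\subsection{The lax semantics}

A \emph{team} $X$ over $M$ is a set of assignments with a common domain, and $X(\vec x)$ is the set $\{s(\vec x):s\in X\}$. Formulas are in negation normal form.

\begin{defin}[Lax team semantics \cite{galliani12}]
The relation $M\models_X\phi$ is defined by the following rules.
\begin{description}
\item[TS-lit:] A first order literal holds in $X$ if every $s\in X$ satisfies it.
\item[TS-$\wedge$:] $\psi\wedge\theta$ holds in $X$ if both $\psi$ and $\theta$ do.
\item[TS-$\vee$:] $\psi\vee\theta$ holds in $X$ if $X=Y\cup Z$, where $\psi$ holds in $Y$ and $\theta$ in $Z$.
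\item[TS-$\exists$:] $\exists x\psi$ holds in $X$ if there are nonempty sets $H(s)\subseteq M$ such that $\psi$ holds in $\{s[m/x]:s\in X,\ m\in H(s)\}$.
\item[TS-$\forall$:] $\forall x\psi$ holds in $X$ if $\psi$ holds in $\{s[m/x]:s\in X,\ m\in M\}$.
\end{description}
For tuples $\vec x,\vec y$ of the same length, the \emph{inclusion}, \emph{exclusion}, \emph{constancy} and \emph{possibility} atoms have the following rules.
\begin{description}
\item[TS-inc:] $\vec x\subseteq\vec y$ holds in $X$ if $X(\vec x)\subseteq X(\vec y)$.
\item[TS-exc:] $\vec x\exc\vec y$ holds in $X$ if $X(\vec x)\cap X(\vec y)=\emptyset$.
\item[TS-const:] $\con{\vec x}$ holds in $X$ if $|X(\vec x)|\le1$.
\item[TS-poss:] $\Diamond(\vec x=\vec y)$ holds in $X$ if $X=\emptyset$ or $s(\vec x)=s(\vec y)$ for some $s\in X$.
\end{description}
\end{defin}

A sentence is true if it holds in $\{\emptyset\}$. A first order formula holds in a team if and only if all its assignments satisfy it in the usual sense. In all our logics, every formula holds in the empty team, and satisfaction depends only on the free variables.

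We write $\FO(\subseteq)$, $\FO(\exc,\Diamond)$ and so on for first order logic with the indicated atoms. We write $\mathcal L\le\mathcal L'$ if every \emph{formula} of $\mathcal L$ is equivalent to one of $\mathcal L'$, and $\mathcal L\equiv\mathcal L'$ if the converse holds too.

\subsection{Inclusion and exclusion logic}

\begin{theo}[Known results]
\label{theo:known}
\mbox{}
\begin{enumerate}
\item $\FO(\exc)$ is equivalent to dependence logic, and $\FO(\subseteq,\exc)$ to independence logic \cite{galliani12}. Over sentences, both are equivalent to existential second order logic $\Sigma^1_1$ \cite{vaananen07,gv13}, and so they capture NP \cite{fagin74}.
\item For every $\Sigma^1_1$ sentence $\Phi(\Rs)$ there is a formula of $\FO(\subseteq,\exc)$ which holds in a nonempty team $X$ if and only if $\Phi(X(\vec x))$ is true \cite{galliani12}. If $\Rs$ occurs only negatively in $\Phi$, there is such a formula in $\FO(\exc)$ \cite{kv09}.
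\item Over sentences, $\FO(\subseteq)$ is equivalent to least fixed point logic LFP \cite{gh13,immerman86}.
\item Over sentences, $\FO(\con\cdot,\Diamond)$ is equivalent to first order logic.\footnote{A possibility atom is the global disjunction of a contradiction and an upwards closed first order atom. Hence this follows from \cite[Theorem 21]{galliani15} and \cite[Proposition 14]{galliani19b}.}
\end{enumerate}
\end{theo}

By (2), constancy atoms are definable in $\FO(\exc)$. Possibility atoms are definable in $\FO(\subseteq)$, by $\exists\vec z\,(\vec z\vec z\subseteq\vec x\vec y)$. We will also need two simple separations.

\begin{propo}
\label{propo:sep}
Over sentences, $\FO(\subseteq,\con\cdot)$ is equivalent to LFP. Moreover, $\FO(\exc)\not\le\FO(\subseteq,\con\cdot)$ and $\FO(\subseteq)\not\le\FO(\exc,\Diamond)$.
\end{propo}
\begin{proof}
As in \cite[Section 3.2]{galliani12}, replace each occurrence of $\con{\vec x}$ in a sentence by $\vec x=\vec c$, with its own new constant symbols $\vec c$. The sentence is true if and only if the result is true for some values of these constants. Since LFP is closed under existential quantification, the first claim follows. The second follows from it, since the parity of the domain is expressible in $\Sigma^1_1$ but not in LFP \cite{libkin04}.

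Now let $\phi\in\FO(\exc,\Diamond)$ contain $m$ occurrences of possibility atoms. If $\phi$ holds in $X$, then there is an $X_0\subseteq X$ with $|X_0|\le m$ such that $\phi$ holds in all teams between $X_0$ and $X$. This is seen by induction, taking unions for the connectives and one preimage of each chosen assignment for the quantifiers. But the team of the edges $(x,y)$ of a long directed cycle satisfies $x\subseteq y$, while none of its nonempty proper subteams does. \qed
\end{proof}

\section{Embedded dependencies as atoms}
\label{sect:dep}

In this section we define the logics to be classified and the two conditions which classify them. We then prepare the tools for the lower bounds.

\subsection{Embedded dependencies}

\begin{defin}[Embedded dependencies]
Let $\Rs$ be a relation symbol of arity $k\ge1$. A \emph{rule} is a sentence
\[
\forall\vec x\,(\beta(\vec x)\rightarrow\exists\vec z\,\eta(\vec x,\vec z))
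\]
over the signature $\{\Rs\}$. Its \emph{body} $\beta$ is a nonempty conjunction of $\Rs$-atoms containing all of $\vec x$. Its \emph{head} $\eta$ is either $\bot$ or a conjunction of $\Rs$-atoms and equalities, and every variable of $\vec z$ occurs in an $\Rs$-atom.

An \emph{embedded dependency} is the class $\D$ of all relations which satisfy some finite set $\Sigma$ of rules. For tuples of variables $\vec v_1,\ldots,\vec v_k$ of any common length $\ell\ge 1$, it yields an atom with the rule
\begin{description}
\item[TS-$\D$:] $\D(\vec v_1,\ldots,\vec v_k)$ holds in $X$ if $\{(s(\vec v_1),\ldots,s(\vec v_k)):s\in X\}$, as a $k$-ary relation over $M^\ell$, belongs to $\D$.
\end{description}
For a family $\DD$ of embedded dependencies, $\FO(\DD)$ is first order logic with the atoms of all $\D\in\DD$.
\end{defin}

For instance, inclusion atoms come from the rule $\Rs xy\rightarrow\exists z\,\Rs zx$, exclusion atoms from $\Rs xy\wedge\Rs zx\rightarrow\bot$, and independence atoms from $\Rs xyz\wedge\Rs xy'z'\rightarrow\Rs xyz'$. Dependence, constancy and possibility atoms are also of this form.

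The \emph{elements} of a relation $R$ are the entries of its tuples, and they form the set $\dom(R)$. Given a set $C$, a \emph{$C$-copy} of $R$ is its image under an injective map on $C\cup\dom(R)$ which fixes $C$ pointwise. A \emph{$C$-sum} $R_1\oplus_C\cdots\oplus_CR_n$ is a union of $C$-copies of $R_1,\ldots,R_n$, no two of which share an element outside $C$. Copies in an arbitrary union, on the other hand, may overlap in any way.

\begin{defin}[Closure conditions]
An embedded dependency $\D$ is
\begin{itemize}
\item \emph{almost downwards closed} if there is an $N$ such that every $R\in\D$ has a subset $K$ of at most $N$ tuples for which all $S$ with $K\subseteq S\subseteq R$ are in $\D$;
\item \emph{almost union closed} if there is an $N$ such that every $R\in\D$ has a set $C$ of at most $N$ elements for which all finite unions of $C$-copies of $R$ are in $\D$.
\end{itemize}
\end{defin}

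From now on we fix $\D$, $\Sigma$ and $k$, and a number $w\ge2$ which bounds both the number of variables and the number of atoms of each rule of $\Sigma$.

A \emph{match} of a rule in $R$ is an assignment $h$ of $\vec x$ which satisfies $\beta$ in $R$. A \emph{witness} for $h$ is an extension $g$ of $h$ to $\vec z$ which satisfies $\eta$ in $R$. We write $h(\beta)$ and $g(\eta)$ for the sets of tuples to which the $\Rs$-atoms are sent. Thus $R\in\D$ if and only if every match has a witness.

A \emph{homomorphism} from $R$ to $S$ is a map $\dom(R)\to\dom(S)$ which sends tuples of $R$ to tuples of $S$. If $R\subseteq S$, a homomorphism $S\to R$ which fixes $\dom(R)$ pointwise is a \emph{retraction}, and $R$ is then a \emph{retract} of $S$. The \emph{product} $R\times S$ consists of the tuples $((r_1,s_1),\ldots,(r_k,s_k))$ with $\vec r\in R$ and $\vec s\in S$. We identify $R$ with the diagonal of $R^m$, which makes it a retract of $R^m$.

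\begin{lemma}[See \cite{fagin82,galliani25}]
$\D$ is closed under isomorphisms, products and retracts.
\end{lemma}
\begin{proof}
Matches and witnesses in a product are pairs of matches and pairs of witnesses. A match in a retract of $S$ has a witness in $S$, which we can compose with the retraction. \qed
\end{proof}

\subsection{Rigid elements}

The following notion will supply the set $C$ required for almost union closure.

\begin{defin}[Rigid elements]
An element $a$ of $R\in\D$ is \emph{rigid} if $g^0(a)=g^1(a)$ for all $S\in\D$ and all homomorphisms $g^0,g^1:R\to S$. We write $C(R)$ for the set of rigid elements.

We call $R$ \emph{separable} if there are $S\in\D$ and homomorphisms $g^0,g^1:R\to S$ such that no tuple of $S$ contains both $g^0(a)$ and $g^1(a')$ for any $a,a'\notin C(R)$.
\end{defin}

\begin{lemma}
\label{lemma:rigid}
Homomorphisms between members of $\D$ send rigid elements to rigid elements. If $R$ is a retract of $S\in\D$, then $C(S)=C(R)$.
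\end{lemma}
\begin{proof}
The first claim follows by composing homomorphisms, and it gives $C(R)\subseteq C(S)$. If $a\in C(S)$, comparing the retraction $\rho$ with the identity of $S$ gives $a=\rho(a)\in C(R)$. \qed
\end{proof}

\begin{lemma}[Many copies]
\label{lemma:copies}
Let $R\in\D$ be nonempty and let $C=C(R)$. There is an $e$ such that, for all $n\ge2$, every $C$-sum of $n$ copies of $R$ is contained in some $S\in\D$ with the following properties:
\begin{enumerate}
\item $S$ has at most $n^e$ elements;
\item some homomorphism $S\to R$ sends each element of each copy to its original;
\item if $R$ is separable, no tuple of $S$ contains elements outside $C$ from two different copies.
\end{enumerate}
\end{lemma}
\begin{proof}
For each element $a\notin C$ of $R$, choose two homomorphisms from $R$ to a member of $\D$ which differ at $a$. If $R$ is separable, choose also a pair which shows this. Let $W\in\D$ be the product of $R$ and of all the targets, and let $g^0,g^1:R\to W$ be the induced maps, with the identity as first component.

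For $m=\lceil\log_2n\rceil$ and $u\in\{0,1\}^m$, let $g^u=(g^{u_1},\ldots,g^{u_m}):R\to W^m$. Then $g^u(a)=g^v(a')$ if and only if $a=a'$ and either $u=v$ or $a\in C$. So, up to isomorphism, the images of $n$ of these maps form the given sum inside $S=W^m$. We have (1) because $m\le2\log_2n$, and (2) by projecting onto a factor $R$. For (3), project onto a coordinate where $u$ and $v$ differ. \qed
\end{proof}

\subsection{Gadgets}

A formula of $\FO(\D)$ can say that some member of $\D$ lies between two relations described by the team. Our lower bounds use only this ability.

\begin{defin}[Gadgets]
A \emph{gadget} consists of a finite set $F$, numbers $r_f\ge0$ for $f\in F$ and, for every finite set $I$ with $|I|\ge2$ and every $i\in I$, of $k$-ary relations
\[
L_0(i)\subseteq U_0(i),\qquad L_1(i)\subseteq U_1(i)
\]
over the set $V_I=\{(f,\vec\jmath\,):f\in F,\ \vec\jmath\in I^{r_f}\}$. They must be \emph{uniform}: whether a tuple belongs to one of them depends only on the $F$-components of its entries and on the equalities among $i$ and their $I$-components.

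For nonempty $P,Q\subseteq I$, let
\[
L(P,Q)=\bigcup_{i\in P}L_0(i)\cup\bigcup_{i\in Q}L_1(i),
\]
and define $U(P,Q)$ likewise. A \emph{solution} is an $S\in\D$ with $L(P,Q)\subseteq S\subseteq U(P,Q)$. The gadget is an \emph{inclusion} [\emph{exclusion}] \emph{gadget} for $\D$ if, for all $I$, $P$ and $Q$:
\begin{description}
\item[G1:] if $P\subseteq Q$ [$P\cap Q=\emptyset$], there is a solution;
\item[G2:] otherwise there is no solution, and there is a homomorphism from $U(I,I)$ to $L(P,Q)$.
\end{description}
\end{defin}

\begin{propo}
\label{propo:gadget}
If $\D$ has an inclusion gadget, then $\FO(\subseteq)\le\FO(\D)$. If it has an exclusion gadget, then $\FO(\exc)\le\FO(\D)$.
\end{propo}
\begin{proof}
We define the atom $\vec x\subseteq\vec y$, or $\vec x\exc\vec y$, for tuples of length $n$. Let $X$ be a nonempty team over $M$, and put $I=M^n$, $P=X(\vec x)$ and $Q=X(\vec y)$.

Given distinct $a,b\in M$, the \emph{$ab$-code} of $(f,\vec\jmath\,)\in V_I$ is the tuple consisting of $a$, $b$, a word of fixed length over $\{a,b\}$ naming $f$, the entries of $\vec\jmath$, and enough copies of $a$ to reach a fixed length. By uniformity, a quantifier-free formula $\phi_L(\vec x,\vec y,p,q,\vec v_1,\ldots,\vec v_k)$ says that $\vec v_1,\ldots,\vec v_k$ are the $pq$-codes of the entries of a tuple of $L_0(\vec x)\cup L_1(\vec y)$. Define $\phi_U$ likewise, and let
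\[
\gamma:=\forall\vec v_1\ldots\vec v_k\,\big(\neg\phi_L\vee(\phi_U\wedge\D(\vec v_1,\ldots,\vec v_k))\big).
\]
A team $Y$ satisfies $\gamma$ if and only if some $S\in\D$ contains all tuples which satisfy $\phi_L$ together with some $s\in Y$, and contains only tuples which satisfy $\phi_U$ together with some $s\in Y$. Indeed, the team of the right disjunct yields such an $S$. Conversely, given $S$, we send to the right disjunct the assignments which satisfy $\phi_U$ and whose tuple is in $S$.

There are now two cases.
\begin{enumerate}
\item Suppose that, for some $R\in\D$, the disjoint union of two copies of $R$ is not in $\D$. By closure under retracts, no disjoint union of two or more copies is in $\D$. Build $\gamma'$ like $\gamma$, with both $\phi_L$ and $\phi_U$ describing a copy of $R$ whose elements are coded by $p,q,u$ followed by a word over $\{p,q\}$. In a team where $p\neq q$, the relation tested by $\gamma'$ has one disjoint copy of $R$ for each value of $pqu$. Hence $\exists pq\,(p\ne q\wedge\gamma')$ defines $\con u$. The formula $\exists pq\,(\con p\wedge\con q\wedge p\ne q\wedge\gamma)$ then says that there is a solution, as required.
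\item Otherwise, by doubling and retracting, every disjoint union of copies of one member of $\D$ is in $\D$. The formula $\forall pq\,(p=q\vee(p\ne q\wedge\gamma))$ says that there are relations $S_{ab}$, for $a\ne b$, each between $L(P,Q)$ and $U(P,Q)$, whose disjoint union is in $\D$. If the atom holds, \textbf{G1} provides them. If it fails, then by \textbf{G2} any $S_{ab}$ maps homomorphically into any other. So each of them would be a retract of the union, and hence a solution, contrary to \textbf{G2}. \qed
\end{enumerate}
\end{proof}

\section{Inclusion and exclusion from arbitrary dependencies}
\label{sect:lower}

This section contains the main argument. We show that a dependency without an inclusion gadget is almost downwards closed, and that one without an exclusion gadget is almost union closed.

\subsection{Dependencies without inclusion gadgets}

\begin{lemma}
\label{lemma:down}
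If $\D$ has no inclusion gadget, then $R\oplus_{C(R)}A\in\D$ whenever $A\subseteq R\in\D$.
\end{lemma}
\begin{proof}
Suppose that $R\oplus_CA\notin\D$, where $C=C(R)$. Then $R$ is nonempty; let $e$ be given by Lemma \ref{lemma:copies}. We build an inclusion gadget.

Take a $C$-sum consisting of $R$ itself and of two copies $R_i,R'_i$ for each $i\in I$. Let $V_I$ consist of its elements and of the \emph{spare} elements $\dom(R)\times I^{3e}$. The \emph{colour} of an element is its original in $\dom(R)$ or, for a spare element, its first component. Let $\Omega$ be the set of tuples over $V_I$ whose colours form a tuple of $R$. Since $2|P|+1\le|I|^3$, Lemma \ref{lemma:copies} gives an $S_P\in\D$ with
\[
R\cup\bigcup_{i\in P}(R_i\cup R'_i)\subseteq S_P\subseteq\Omega,
\]
all of whose further elements are spare. In both cases below $L_1(i)=\emptyset$, $R\subseteq L_0(i)$ and $U(I,I)\subseteq\Omega$, so the colouring is the homomorphism required by \textbf{G2}.
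\begin{enumerate}
\item Suppose that $R$ is separable. A tuple \emph{touches} $i$ if it contains an element of $\dom(R_i)\setminus C$. Let $A_i$ be the copy of $A$ in $R_i$, and put $L_0(i)=R\cup A_i$. Let $U_0(i)$ consist of $A_i$ and of the tuples of $\Omega$ which touch no index. Let $U_1(i)$ consist of the tuples of $\Omega$ which touch $i$ and no other index.

If $P\subseteq Q$, then $S_P$ is a solution, by Lemma \ref{lemma:copies}(3). Suppose that $i\in P\setminus Q$ and that $S$ is a solution. All tuples of $S$ which touch $i$ are in $A_i$. Hence, fixing the elements of $A_i$ and sending all others to their colours, we retract $S$ onto $R\cup A_i\notin\D$. This is a contradiction.

\item Suppose that $R$ is not separable. Then there are $a,a'\notin C$ and positions $\mu,\nu$ such that, for all $g^0,g^1:R\to S\in\D$, some tuple of $S$ has $g^0(a)$ in position $\mu$ and $g^1(a')$ in position $\nu$. Otherwise, a product of counterexamples for all $(a,a',\mu,\nu)$ would show that $R$ is separable.

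A tuple \emph{belongs to} $i$ if it has the copy of $a$ from $R_i$ in position $\mu$ and the copy of $a'$ from $R_i'$ in position $\nu$. It belongs to at most one index. Put $L_0(i)=R\cup R_i\cup R'_i$. Let $U_0(i)$ consist of the tuples of $\Omega$ which belong to no index, and $U_1(i)$ of those which belong to $i$.

If $P\subseteq Q$, then $S_P$ is a solution. Conversely, if $i\in P$, every solution contains $R_i\cup R'_i$, and hence a tuple which belongs to $i$. Therefore $i\in Q$. \qed
\end{enumerate}
\end{proof}

\begin{propo}
\label{propo:adc}
If $\D$ has no inclusion gadget, it is almost downwards closed.
\end{propo}
\begin{proof}
Let $R\in\D$, and consider a rule of $\Sigma$ whose matches in $R$ are $h_1,\ldots,h_m$, with $m\ge1$. Then $h=(h_1,\ldots,h_m)$ is a match in $R^m$. By Lemma \ref{lemma:down}, the relation $S=R^m\oplus_{C(R^m)}h(\beta)$ is in $\D$. So the copy of $h$ in the second summand has a witness $g$ in $S$.

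Let $\pi_j:S\to R$ act as the first projection on the first summand and as the $j$-th projection on the second. This is a well-defined homomorphism, since all projections agree on rigid elements. Then $\pi_j\circ g$ is a witness for $h_j$. Apart from tuples of $h_j(\beta)$, it uses only the first projections of the tuples of $g(\eta)$ in the first summand. There are at most $w$ of these, and they do not depend on $j$.

Let $K$ collect these tuples for all rules, so that $|K|\le w|\Sigma|$. Every match $h$ in $R$ has a witness in $K\cup h(\beta)$. Hence all relations between $K$ and $R$ are in $\D$. \qed
\end{proof}

\subsection{Dependencies without exclusion gadgets}
\label{subsect:exc}

\emph{Throughout this subsection we assume that $\D$ has no exclusion gadget.} Let $R\in\D$ be nonempty and let $C=C(R)$. We will show in turn that $\D$ contains certain symmetric extensions of $R$, all $C$-sums of copies of $R$, and all unions of $C$-copies of $R$. Lastly we will bound $|C|$.

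\begin{defin}[Colours and types]
A \emph{coloured set} is a finite set $V\supseteq C$ with a map $\chi:V\to\dom(R)$ which fixes $C$ pointwise. Its elements outside $C$ are \emph{free}; their colours may lie in $C$. It is \emph{rich} if it has at least $w$ free elements of each colour. A \emph{coloured model} is an $S\in\D$ with $R\subseteq S$, coloured by a retraction $\chi:S\to R$.

The \emph{type} of a tuple over a coloured set records the colours of its entries, which entries are free, and which are equal. We write $\T(V)$ for the set of tuples over $V$ whose type is that of a tuple of some coloured model.
\end{defin}

The colouring is a homomorphism $\T(V)\to R$. A \emph{renaming} is an injective map which preserves colours and sends precisely the free elements to free elements. Renamings preserve types.

\begin{lemma}[Symmetric extensions]
\label{lemma:sym}
If $V$ is rich, then $\T(V)\in\D$.
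\end{lemma}
\begin{proof}
Call $A\subseteq\T(V)$ \emph{extendable} if some renaming of its elements maps it into a coloured model. It suffices to show that every $A$ is extendable. Indeed, given a match $h$ in $\T(V)$, we can then rename $h(\beta)$ into a coloured model and take a witness there. It has at most $w$ values, so by richness we can rename them back into $V$, obtaining a witness for $h$.

Suppose then that $A$ is minimal non-extendable. By the definition of $\T(V)$ it has at least two tuples. So $A=A^0\cup A^1$ for proper subsets $A^0,A^1$, which can be renamed into coloured models $(S^0,\chi^0)$ and $(S^1,\chi^1)$. Let $W=S^0\times S^1$, with $R$ identified with its diagonal, and colour $W$ by applying $\chi^0$ to the first component. This is a coloured model. The maps $a\mapsto(a,\chi^0(a))$ and $a\mapsto(\chi^1(a),a)$ rename $S^0$ and $S^1$ into it. By Lemma \ref{lemma:rigid}, $C(W)=C$. Let $e$ be given by Lemma \ref{lemma:copies} for $W$.

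Take a $C$-sum consisting of $R$ and of copies $A_i=A_i^0\cup A_i^1$ of $A$, for $i\in I$. Let $V_I$ consist of its elements and of the spare elements $\dom(R)\times I^{2e}$, with the evident colours. For $\varepsilon\in\{0,1\}$ put
\[
L_\varepsilon(i)=R\cup A^\varepsilon_i,\qquad U_\varepsilon(i)=\T(V_I).
\]

Let $P\cap Q=\emptyset$. Apply Lemma \ref{lemma:copies} to $|P|+|Q|+1\le|I|^2$ copies of $W$, one of which is $W$ itself. Composing the homomorphism to $W$ with the colouring of $W$, we obtain a coloured model. It contains $R$ in one copy of $W$, and renamed copies of $A^0$ and $A^1$ in each of the others. So we can rename it into $V_I$ in such a way that it contains $L(P,Q)$, sending all remaining elements to spare ones. The result is a solution.

If $i\in P\cap Q$, a solution would be a coloured model containing $A_i$, which is impossible. Since $\chi$ maps $U(I,I)$ into $R\subseteq L(P,Q)$, we have an exclusion gadget, contrary to our assumption. \qed
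\end{proof}

The relation $\T(V)$ can hold many copies of $R$, but it also has tuples which link them. The next lemma removes these links, by forcing them to become longer and longer.

\begin{lemma}[Sums]
\label{lemma:sums}
Every $C$-sum of copies of $R$ is in $\D$.
\end{lemma}
\begin{proof}
A \emph{box} is a finite product of nonempty finite intervals of integers. Two of its points are \emph{close} if they differ by at most $1$ in every coordinate. For a box $H$, an \emph{$H$-set} is a coloured set $V$ whose free elements also carry \emph{labels} in $H$. It is \emph{rich} if it has at least $w$ free elements for each pair of a colour and a label. Let $\T^*(V)$ consist of the tuples of $\T(V)$ whose free entries have pairwise close labels.

The values of a match can be renamed into any rich $H$-set, preserving labels, and every such renaming extends to the values of a witness. Hence $\T^*(V)\in\D$ holds either for all rich $H$-sets or for none. In the first case we call $H$ \emph{good}. Goodness is unaffected by translations and by permutations of coordinates. We claim that
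\begin{equation}
\label{eq:good}
[0,d]^n\text{ is good for all }d\ge1\text{ and }n\ge0.
\end{equation}

\emph{The claim implies the lemma.} Consider a $C$-sum of $n$ copies of $R$. Colour its elements by their originals, give the label $jw$ to the free elements of the $j$-th copy, and extend to a rich $[0,nw]$-set $V$. A match $h$ in the sum has a witness $g$ in $\T^*(V)$. Let $\Gamma_g$ be the graph on the free values of $g$ in which two values are adjacent if they occur together in a tuple of $g(\eta)$. It has at most $w$ vertices, so labels in one component differ by less than $w$. Hence each component contains values of $h$ from at most one copy. Send each vertex of the component to the element of the same colour in that copy, or in the first copy if there is none, and fix $C$. This fixes the values of $h$ and sends each tuple of $g(\eta)$ into a single copy of $R$. So $h$ has a witness in the sum.

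\medskip
\emph{A critical box.} For $d=1$, (\ref{eq:good}) is Lemma \ref{lemma:sym}. Suppose that it holds for $d$ and fails for $d+1$. Let $j\ge 0$ be least such that $[0,d+1]^{j+1}\times[0,d]^n$ is not good for some $n$, and put $G=[0,d+1]^j\times[0,d]^n$. Then $G\times[0,d]^m$ is good for all $m$, while $G\times[-1,d]$ is not.

Fix a rich $(G\times[-1,d])$-set $B$ and a match $h_0$ without a witness in $\T^*(B)$, and let $A=h_0(\beta)$. Let $A^0$ consist of the tuples of $A$ in which no label has last coordinate $d$, and $A^1$ of those in which no label has last coordinate $-1$. As $d\ge1$, we have $A=A^0\cup A^1$.

\medskip
\emph{The gadget.} For $\delta\in[-1,d]^I$ let
\[
\|\delta\|=\sum_{i\,:\,\delta(i)\ne0}w^{|\delta(i)|}.
\]
Call a label $(\kappa,\delta)\in G\times[-1,d]^I$ \emph{light} if $\|\delta\|\le w^d$. We build a set $V_I$, all of whose labels are light, from three kinds of elements.
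\begin{enumerate}
\item The elements of $R$. The free ones get the label $(\kappa_0,0)$, for a fixed $\kappa_0\in G$.
\item The elements of copies $A_i=A^0_i\cup A^1_i$ of $A$, for $i\in I$, which form a $C$-sum with $R$. The copy in $A_i$ of an element labelled $(\kappa,u)$ keeps its colour and gets the label $(\kappa,\delta)$, where $\delta(i)=u$ and $\delta$ is $0$ elsewhere.
\item For each colour, each $\kappa\in G$ and each possibly empty sequence $u_1,\ldots,u_r$ of nonzero members of $[-1,d]$ with $\sum_l w^{|u_l|}\le w^d$, we add $w$ copies of $I^r$ of that colour. A tuple $(i_1,\ldots,i_r)$ of distinct indices gets the label $(\kappa,\delta)$, where $\delta(i_l)=u_l$ and $\delta$ is $0$ elsewhere. Tuples with repeated indices are left unused.
\end{enumerate}
There are finitely many such sequences, independently of $I$, and every light label is carried by at least $w$ elements of each colour. Closeness of labels depends only on the finite data above and on equalities between indices. So the following relations are uniform:
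\[
L_\varepsilon(i)=R\cup A_i^\varepsilon,\qquad U_\varepsilon(i)=\T^*(V_I).
\]

\emph{Verification of} \textbf{G2}. Let $i\in P\cap Q$. A solution would contain $A_i$, so the copy of $h_0$ in $A_i$ would have a witness in $\T^*(V_I)$. Replace each label $(\kappa,\delta)$ by $(\kappa,\delta(i))$. Close labels remain close, so we can rename this witness into $B$ and obtain a witness for $h_0$, which is impossible. Moreover, $\chi$ maps $U(I,I)$ into $R$.

\medskip
\emph{Verification of} \textbf{G1}. Let $P\cap Q=\emptyset$. The box
\[
H=G\times[-1,d-1]^P\times[0,d]^{I\setminus P}
\]
is good. Let $V'$ consist of $C$ and of the elements of $V_I$ with labels in $H$. Then $L(P,Q)\subseteq\T^*(V')\subseteq U(P,Q)$, and it remains to show that $\T^*(V')\in\D$.

Extend $V'$ to a rich $H$-set $V''$. A match $h$ in $\T^*(V')$ has a witness $g$ in $\T^*(V'')$. We will change the labels of its values so as to make them light. Write $(\kappa_z,\delta_z)$ for the label of a vertex $z$ of $\Gamma_g$, and let $O$ be the set of free values of $h$. For each $i\in I$ define
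\begin{align*}
\mathrm{lo}_z(i)&=\max_{o\in O}\,(\delta_o(i)-\mathrm{dist}(o,z)),\\
\mathrm{hi}_z(i)&=\min_{o\in O}\,(\delta_o(i)+\mathrm{dist}(o,z)),\\
\delta'_z(i)&=\max(\mathrm{lo}_z(i),\min(0,\mathrm{hi}_z(i))).
\end{align*}
Distances are taken in $\Gamma_g$, and the first two values are $-\infty$ and $+\infty$ if the component of $z$ misses $O$.\footnote{The functions $\mathrm{lo}$ and $\mathrm{hi}$ are the classical extremal Lipschitz extensions \cite{mcshane34}.} Adjacent vertices have close labels, so $\mathrm{lo}_z(i)\le\delta_z(i)\le\mathrm{hi}_z(i)$, and $\delta'_z(i)$ is the point of this interval nearest to $0$. We observe the following.
\begin{itemize}
\item If $z\in O$, the interval is a single point, so $\delta'_z=\delta_z$.
\item The number $\delta'_z(i)$ lies between $0$ and $\delta_z(i)$, so $(\kappa_z,\delta'_z)\in H$.
\item Along an edge of $\Gamma_g$, the values $\mathrm{lo}$ and $\mathrm{hi}$ either stay infinite or change by at most $1$. So adjacent vertices still have close labels.
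\item If $z\notin O$ and $\delta'_z(i)\ne0$, then $\delta'_z(i)$ is either $\mathrm{lo}_z(i)>0$ or $\mathrm{hi}_z(i)<0$. In both cases $|\delta'_z(i)|\le|\delta_o(i)|-1$ for some $o\in O$. Since $|O|\le w$, it follows that
\[
\|\delta'_z\|\le\frac1w\sum_{o\in O}\|\delta_o\|\le w^d.
\]
\end{itemize}
We may therefore replace the vertices $z\notin O$ by distinct elements of $V'\setminus O$ with the same colours and with the labels $(\kappa_z,\delta'_z)$. This turns $g$ into a witness for $h$ in $\T^*(V')$.

So we have built an exclusion gadget. This contradiction proves (\ref{eq:good}). \qed
\end{proof}

\begin{lemma}[Unions]
\label{lemma:unions}
Every finite union of $C$-copies of $R$ is in $\D$.
\end{lemma}
\begin{proof}
An \emph{$m$-block} is a union of at least one and at most $m$ $C$-copies of $R$. We show by induction that all $C$-sums of $m$-blocks are in $\D$. For $m=1$ this is Lemma \ref{lemma:sums}.

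Suppose that it holds for $m$ but not for $m+1$. Choose a counterexample with as few summands as possible that are not $m$-blocks. Write it as $K\oplus_CA$, where $A$ is such a summand and $K$ may be empty, and write $A=A^0\cup A^1$ with $m$-blocks $A^0,A^1$. Take a $C$-sum of $K$ and of copies $A_i$ of $A$ for $i\in I$, and put
\[
L_\varepsilon(i)=K\cup A^\varepsilon_i,\qquad U_\varepsilon(i)=K\cup\bigcup_{j\in I}A_j.
\]
If $P\cap Q=\emptyset$, then $L(P,Q)\in\D$ by the minimality of the counterexample. If $i\in P\cap Q$, folding all the $A_j$ onto $A_i$ retracts $U(I,I)$ onto $K\cup A_i\subseteq L(P,Q)$. It would also retract any solution onto $K\cup A_i\notin\D$. So we have an exclusion gadget, a contradiction. \qed
\end{proof}

\begin{lemma}
\label{lemma:bound}
$|C|\le4^w|\Sigma|$.
\end{lemma}
\begin{proof}
For an element $a$ of a relation $S\in\D$, let $S^a$ be the union of $S$ and of the copy of $S$ in which $a$ is replaced by a new element $a^*$. By the definition of rigidity, and by Lemma \ref{lemma:unions} applied to $S$,
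\begin{equation}
\label{eq:split}
S^a\in\D\quad\Longleftrightarrow\quad a\notin C(S).
\end{equation}

No tuple of $S^a$ contains both $a$ and $a^*$. So a match in $S^a$ amounts to a match $h$ in $S$ together with a division of $h^{-1}(a)$ into disjoint sets $X_0,X_1$, to be sent to $a$ and $a^*$, such that no atom of the body meets both. Say that a set $Y$ of variables \emph{links} $X_0$ to $X_1$ if it contains a sequence, starting in $X_0$ and ending in $X_1$, in which consecutive variables occur together in an $\Rs$-atom or an equality of the head.

The match $(h,X_0,X_1)$ has a witness in $S^a$ if and only if $h$ has a witness $g$ in $S$ such that $g^{-1}(a)$ does not link $X_0$ to $X_1$. In one direction, identify $a^*$ with $a$. In the other, send to $a^*$ all variables which are linked to $X_1$ within $g^{-1}(a)$.

Now let $S=\T(V)$ for a rich $V$ containing $\dom(R)$ with the identity colouring. By Lemmas \ref{lemma:sym} and \ref{lemma:rigid}, $S$ is a coloured model and $C(S)=C$. The product $S\times S$, coloured through the first component, is a coloured model too. If $g_1,g_2$ are witnesses for a match $h$ in $S$, then $(g_1,g_2)$ is a witness for $h$ in $S\times S$. Renaming its values into $V$, while fixing those of $h$, gives a witness $g$ in $S$ with
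\[
g^{-1}(c)=g_1^{-1}(c)\cap g_2^{-1}(c)\qquad\text{for all }c\in C.
\]
Hence, as $g$ ranges over the witnesses for $h$, there is a least set $g^{-1}(c)$.

For each $c\in C$ we have $S^c\notin\D$. So there are a rule and a match $(h_c,X_0,X_1)$ for which this least set $Y$ links $X_0$ to $X_1$. Since $X_0$ and $X_1$ are disjoint subsets of $Y$, there are at most $4^w|\Sigma|$ possibilities for the rule and the triple $(X_0,X_1,Y)$.

Suppose that these coincide for $c\ne c'$, and let $p=(c,c')$. The match $(h_c,h_{c'})$ in $S\times S$ sends precisely $X_0\cup X_1$ to $p$, and each of its witnesses sends all of $Y$ to $p$. Therefore $(S\times S)^p\notin\D$. But $p$ is off the diagonal, so it is not rigid by Lemma \ref{lemma:rigid}. This contradicts (\ref{eq:split}). \qed
\end{proof}

Since $R$ was arbitrary, Lemmas \ref{lemma:unions} and \ref{lemma:bound} give the result that we were after.

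\begin{propo}
\label{propo:auc}
If $\D$ has no exclusion gadget, it is almost union closed.
\end{propo}

\section{Definability and classification}
\label{sect:defin}

We now turn the closure conditions into definitions of $\D$ in the standard logics, and then combine these with the lower bounds.

\subsection{Upper bounds}

The next lemma is a variant of the known connection between union closure and rules with a single atom in the body \cite{zzj20,ckp21}.

Let $C\subseteq\dom(R)$. A tuple $s$ of a relation $S$ \emph{imitates} $t\in R$ if two conditions hold. First, $s$ and $t$ have the same equality type over $C$, that is, $\{s\}$ is a $C$-copy of $\{t\}$. Second, every set of at most $w$ tuples of $R$ is sent into $S$ by some map which fixes $C$ and sends $t$ to $s$.

\begin{lemma}
\label{lemma:imitate}
Suppose that all finite unions of $C$-copies of $R$ are in $\D$. If every tuple of $S$ imitates some tuple of $R$, then $S\in\D$.
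\end{lemma}
\begin{proof}
Let $h$ be a match in $S$. For each $s\in h(\beta)$, choose a tuple $t$ which it imitates and a $C$-copy $R_s$ of $R$ in which $t$ becomes $s$. Let the elements of $R_s$ outside $C$ and $s$ be new and occur in no other copy. The union of the $R_s$ is in $\D$, so $h$ has a witness $g$ there.

Assign each tuple of $g(\eta)$ to some $R_s$ containing it. The tuples assigned to $R_s$ can be sent into $S$ by a map which fixes $C$ and the entries of $s$. These maps move only elements private to their own copy, so they combine into one map fixing the values of $h$. It turns $g$ into a witness in $S$. \qed
\end{proof}

\begin{propo}
\label{propo:upper}
\mbox{}
\begin{enumerate}
\item If $\D$ is almost downwards closed, then $\FO(\D)\le\FO(\exc,\Diamond)$, and $\D$ has no inclusion gadget.
\item If $\D$ is almost union closed, then $\FO(\D)\le\FO(\subseteq,\con\cdot)$, and $\D$ has no exclusion gadget.
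\item If both conditions hold, then $\FO(\D)\le\FO(\con\cdot,\Diamond)$.
\end{enumerate}
\end{propo}
\begin{proof}
The claims about gadgets follow from the inequalities, by Propositions \ref{propo:sep} and \ref{propo:gadget}. So it suffices to define $\D(\vec v)$ over nonempty teams, where $\vec v=v_1\ldots v_k$. For arguments of length $\ell$, replace every variable below by an $\ell$-tuple. A choice among finitely many conditions can be encoded in the equalities between some additional constant variables, and we will do so without further comment.
\begin{enumerate}
\item Let $N\ge1$ be a bound as in the definition. A nonempty $S$ is in $\D$ if and only if there are $\vec t_1,\ldots,\vec t_N\in S$ such that every match $h$ in $S$ has a witness in $h(\beta)\cup\{\vec t_1,\ldots,\vec t_N\}$. For fixed $\vec t_j$, this says that all $w$-element sequences of tuples of $S$ satisfy a certain Boolean combination of equalities. By Theorem \ref{theo:known}(2), it is expressed by some $\psi(\vec v,\vec t_1,\ldots,\vec t_N)\in\FO(\exc)$ over the teams in which the $\vec t_j$ are constant. So $\D(\vec v)$ is equivalent to
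\[
\exists\vec t_1\ldots\vec t_N\Big(\bigwedge_j\big(\con{\vec t_j}\wedge\Diamond(\vec v=\vec t_j)\big)\wedge\psi\Big).
\]

\item For each nonempty $R\in\D$, take a set $C$ as in the definition and list it as $\vec c$. The statement that $\vec v$ imitates some tuple of $R$ is an existential formula $\Theta_R(\vec v,\vec c\,)$, positive in $\Rs$, whose quantified variables all occur in $\Rs$-atoms. We include in it that the entries of $\vec c$ are distinct. As $|C|$ is bounded and $w$ is fixed, there are finitely many $\Theta_R$ up to equivalence.

A nonempty $S$ is in $\D$ if and only if, for some $\Theta_R$ and some values of $\vec c$, all its tuples satisfy $\Theta_R$. One direction is Lemma \ref{lemma:imitate}, and for the other we take $R=S$. Hence, for some $n$ and some Boolean combination $\alpha$ of equalities, $\D(\vec v)$ is equivalent to
\[
\exists\vec c\,\Big(\con{\vec c\,}\wedge\exists\vec s_1\ldots\vec s_n\Big(\bigwedge_j\vec s_j\subseteq\vec v\wedge\alpha(\vec v,\vec s_1,\ldots,\vec s_n,\vec c\,)\Big)\Big).
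\]

\item By (1) and (2), all results of Section \ref{sect:lower} apply. Let $R=\{t_1,\ldots,t_n\}\in\D$ be nonempty, and put $C=C(R)$ and $A=\{t_1\}\oplus_C\cdots\oplus_C\{t_n\}$. Then $A$ is contained in a $C$-sum $R'$ of $n$ copies of $R$. We have $R'\in\D$ and $C(R')=C$, so $R'\oplus_CA\in\D$ by Lemma \ref{lemma:down}. Its retract $R^\circ=R\oplus_CA$ is thus in $\D$, and $C(R^\circ)=C$. By Lemma \ref{lemma:unions}, we may apply Lemma \ref{lemma:imitate} to $R^\circ$.

Choose $K\subseteq R$ containing a $C$-copy of every set of at most $w$ tuples of $R$. By Lemma \ref{lemma:bound}, its size can be bounded independently of $R$. Suppose that $K\subseteq S$ and that every $s\in S$ has the same equality type over $C$ as some $t_j$. Then $s$ imitates the tuple of the summand $\{t_j\}$ of $R^\circ$. Indeed, given at most $w$ tuples of $R^\circ$, we send that summand to $s$, fold the other tuples into $R$, and move them from there into $K$. Hence $S\in\D$.

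The relation $R$ itself satisfies these conditions on $S$, and up to isomorphism only finitely many conditions arise as $R$ varies. So, for some $m$ and some Boolean combination $\alpha$ of equalities, $\D(\vec v)$ is equivalent to
\[
\exists\vec c\,\vec s_1\ldots\vec s_m\Big(\con{\vec c\,\vec s_1\ldots\vec s_m}\wedge\bigwedge_j\Diamond(\vec v=\vec s_j)\wedge\alpha(\vec v,\vec s_1,\ldots,\vec s_m,\vec c\,)\Big).
\]
\end{enumerate}
This concludes the proof. \qed
\end{proof}

\subsection{The classification}

Call a family almost downwards closed, or almost union closed, if each of its members is.

\begin{theo}[Classification over formulas]
\label{theo:class}
Let $\DD$ be any family of embedded dependencies. Over finite models:
\begin{enumerate}
\item if $\DD$ is almost downwards closed and almost union closed, then
\[\FO\le\FO(\DD)\le\FO(\con\cdot,\Diamond);\]
\item if $\DD$ is almost union closed but not almost downwards closed, then
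\[\FO(\subseteq)\le\FO(\DD)\le\FO(\subseteq,\con\cdot);\]
\item if $\DD$ is almost downwards closed but not almost union closed, then
\[\FO(\exc)\le\FO(\DD)\le\FO(\exc,\Diamond);\]
\item if $\DD$ is neither, then $\FO(\DD)\equiv\FO(\subseteq,\exc)$.
\end{enumerate}
\end{theo}
\begin{proof}
The lower bounds follow from Propositions \ref{propo:adc}, \ref{propo:auc} and \ref{propo:gadget}. The upper bounds follow from Proposition \ref{propo:upper} and Theorem \ref{theo:known}(2), replacing each atom by its definition. \qed
\end{proof}

In particular, $\FO(\DD,\con\cdot,\Diamond)$ is always one of the four logics of Figure \ref{fig:four}. These are distinct by Proposition \ref{propo:sep}.

\begin{figure}[ht]
\[
\begin{array}{ccccc}
&&\FO(\subseteq,\exc)&&\\
&\nearrow&&\nwarrow&\\
\FO(\subseteq,\con\cdot)&&&&\FO(\exc,\Diamond)\\
&\nwarrow&&\nearrow&\\
&&\FO(\con\cdot,\Diamond)&&
\end{array}
\]
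\caption{All logics of embedded dependencies with constancy and possibility atoms}
\label{fig:four}
\end{figure}

By Theorem \ref{theo:known} and Proposition \ref{propo:sep}, the two ends of each interval in Theorem \ref{theo:class} agree over sentences. This gives our main result.

\begin{coro}[Trichotomy]
\label{coro:tri}
Let $\DD$ be any family of embedded dependencies. Over finite models, the sentences of $\FO(\DD)$ have exactly the expressive power of
\begin{enumerate}
\item first order logic, if $\DD$ is almost union closed and almost downwards closed;
\item least fixed point logic, if $\DD$ is almost union closed but not almost downwards closed;
\item existential second order logic, if $\DD$ is not almost union closed.
\end{enumerate}
\end{coro}

So, over sentences, inclusion logic is the only logic of embedded dependencies which goes beyond first order logic and cannot express the parity of the domain. Unless $\mathrm{P}=\mathrm{NP}$, it is also the strongest one with polynomial time data complexity, and no logic of embedded dependencies captures polynomial time over unordered models. Furthermore, combining dependencies never adds anything over sentences: a nonempty family is as strong as its strongest member.

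The criteria are easy to apply to small examples. Transitivity, $\Rs xy\wedge\Rs yz\rightarrow\Rs xz$, is not almost downwards closed, as a disjoint union of many transitive triangles shows. Nor is it almost union closed, as a large matching shows. So the transitivity atom alone yields all formulas of independence logic. Symmetry, $\Rs xy\rightarrow\Rs yx$, is union closed but not almost downwards closed, so it yields LFP.

For data complexity, tuples of variables are not needed.

\begin{coro}
\label{coro:complexity}
Restrict $\FO(\DD)$ to atoms $\D(v_1,\ldots,v_k)$ whose arguments are single variables. In the three cases of Corollary \ref{coro:tri}, respectively: all sentences are equivalent to first order ones; all define problems in P, and some define P-complete problems; all define problems in NP, and some define NP-complete problems.
\end{coro}
\begin{proof}
The upper bounds are inherited. For the lower bounds, take a sentence $\phi$ of the unrestricted logic, over a relational signature, which defines a complete problem. By repeating variables, we may assume that all arguments of its atoms have the same length $\ell$. From $M$, construct in logarithmic space a model on the disjoint union of $M$ and $M^\ell$. It has the relations of $M$, a predicate for $M$, and a relation $E(y,\vec v)$ saying that $y$ is the tuple $\vec v$. Relativize the quantifiers of $\phi$ to $M$, and replace each $\D(\vec v_1,\ldots,\vec v_k)$ by $\exists y_1\ldots y_k(\bigwedge_jE(y_j,\vec v_j)\wedge\D(y_1,\ldots,y_k))$. The new sentence is true in the new model if and only if $\phi$ is true in $M$. \qed
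\end{proof}

\section{Effectiveness, infinite models and disjunctive dependencies}
\label{sect:limits}

In this last section we examine when the classification can be computed, and we show that two natural extensions of it are false.

\subsection{Deciding the classification}

Call $\Sigma$ \emph{weakly acyclic} if it consists of a weakly acyclic set of tuple generating dependencies, in the sense of \cite{fkmp05}, together with any rules whose head is an equality or $\bot$. Every set of rules without existential quantifiers can be written in this form. We use only the following property of the chase \cite{fkmp05}. Given such a $\Sigma$ and a relation $K$, one can decide whether $K$ has a homomorphism to a member of $\D$. If it does, one can compute a relation $\hat K\in\D$ and a homomorphism $K\to\hat K$ through which all homomorphisms from $K$ to members of $\D$ factor.

\begin{theo}
Given a weakly acyclic $\Sigma$, it is decidable which case of Theorem \ref{theo:class} holds for $\D$.
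\end{theo}
\begin{proof}
For $R\in\D$ we can compute $C(R)$: apply the chase to the disjoint union of two copies of $R$, and see which elements are identified with their twins.

Regard each body $\beta$ as a relation on its variables. We claim that $\D$ is almost downwards closed if and only if $\hat\beta\oplus_{C(\hat\beta)}A\in\D$ whenever $\hat\beta$ exists, where $A$ is the image of $\beta$ in $\hat\beta$. Necessity follows from Proposition \ref{propo:upper}(1) and Lemma \ref{lemma:down}. For sufficiency, repeat the proof of Proposition \ref{propo:adc} with $\hat\beta$ in place of $R^m$. The projections are replaced by the homomorphisms $\hat\beta\to R$ through which the matches factor, and these too agree on rigid elements.

Now let $N=4^w|\Sigma|$. We claim that $\D$ is almost union closed if and only if, whenever $1\le|K|\le1+(N+1)w$ and $\hat K$ exists, $|C(\hat K)|\le N$ and all unions of at most $w$ $C(\hat K)$-copies of $\hat K$ are in $\D$. Up to isomorphism, this is a finite test. Necessity follows from Proposition \ref{propo:upper}(2) and Lemmas \ref{lemma:unions} and \ref{lemma:bound}.

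For sufficiency, let $R\in\D$ be nonempty. For $K\subseteq R$ we may assume that $K\subseteq\hat K$, that the other elements of $\hat K$ are new, and that $f_K:\hat K\to R$ is a homomorphism fixing $\dom(K)$. The set $C_K=f_K(C(\hat K))$ does not depend on the choice of $f_K$, and it is monotone in $K$ by Lemma \ref{lemma:rigid}. Start from one tuple, and keep adding at most $w$ tuples at a time as long as this enlarges $C_K$. After at most $N$ steps we reach a $K$ such that $C=C_K$ has at most $N$ elements and no further $w$ tuples enlarge it.

Let $h$ be a match in a union of $C$-copies of $R$. Write $h(\beta)=\{\sigma_1(t_1),\ldots,\sigma_m(t_m)\}$, where $m\le w$, the $t_j$ are in $R$ and the $\sigma_j$ are copying maps. Let $K'=K\cup\{t_1,\ldots,t_m\}$, so that $C_{K'}=C$. Let $\tau_j$ agree with $\sigma_j$ on $\dom(K')$, fix $C(\hat K')$, and send the other elements of $\hat K'$ to distinct new elements, different for each $j$. The union of the $\tau_j(\hat K')$ is in $\D$, so $h$ has a witness there. Since $f_{K'}$ sends rigid elements into $C$, the map $\tau_j(a)\mapsto\sigma_j(f_{K'}(a))$ is well defined. It is a homomorphism into the given union and fixes the values of $h$. So $h$ has a witness in that union. \qed
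\end{proof}

\begin{propo}
For arbitrary finite sets of rules, it is undecidable whether case (1) or case (3) of Corollary \ref{coro:tri} holds, even given that one of them does.
\end{propo}
\begin{proof}
It is undecidable whether a finite set $\Sigma_0$ of tuple generating dependencies implies another one, $\forall\vec x(\beta\rightarrow\exists\vec z\,\eta)$, over finite relations \cite{vardi84}. Let their arity be $k$, and consider relations of arity $k+|\vec x|+2$. Let $\D$ consist of $\emptyset$ and of the relations with the following properties: the projection $R_0$ on the first $k$ columns satisfies $\Sigma_0$; the next $|\vec x|$ columns have a constant value $\vec c$; $R_0$ satisfies $\beta(\vec c\,)$ but not $\exists\vec z\,\eta(\vec c,\vec z)$; and the last two columns have no common value. All of this is expressible by rules.

If the implication holds, then $\D=\{\emptyset\}$ and case (1) holds. Otherwise, combine a counterexample with a large matching on new elements in the last two columns. Some edge of the matching avoids any given small set $C$. Swapping its endpoints gives a $C$-copy whose union with the original is not in $\D$. So case (3) holds. \qed
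\end{proof}

\subsection{The limits of the trichotomy}

\begin{propo}
\label{propo:inf}
The trichotomy fails over the class of all models, finite and infinite.
\end{propo}
\begin{proof}
Let $\D$ be given by transitivity, $\Rs xx\rightarrow\bot$ and $\Rs xy\rightarrow\exists z\,\Rs yz$. The sentence $\exists xy\,\D(x,y)$ is true precisely in the infinite models, so $\FO(\D)$ is stronger than first order logic. But the only finite member of $\D$ is empty. So $\FO(\D)$ collapses to first order logic over finite models, and does not contain inclusion logic. \qed
\end{proof}

A \emph{disjunctive rule} may have a finite disjunction of formulas $\exists\vec z\,\eta$ as its conclusion, as in \cite{galliani25}.

\begin{propo}
Families of dependencies defined by finite sets of disjunctive rules yield $2^{\aleph_0}$ logics whose sentences have pairwise different expressive power over finite models.
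\end{propo}
\begin{proof}
Let $T(0)=2$ and $T(m+1)=2^{T(m)}$. Let $Z_j$ consist of the numbers $T(m)$ for which $m$ is a positive power of the $j$-th prime. These sets are pairwise disjoint and decidable in polynomial time, so each $Z_j$ is the spectrum of a relational first order sentence $\phi_j$ \cite{js74}.

Define $\D_j$ as follows. Two columns hold distinct constant values $0$ and $1$. Each relation symbol and each subformula of $\phi_j$ has a group of columns, whose projection must be the graph of a total function from tuples of elements to $\{0,1\}$. These functions must obey Tarski's truth conditions and give $\phi_j$ the value $1$. All of this is expressible by disjunctive rules. A nonempty member of $\D_j$ describes a model of $\phi_j$ on its elements. Conversely, every model of $\phi_j$ yields such a member, by concatenating the tuples of these graphs in all possible ways. We let the first column be an argument column of one of the functions, so that it contains all elements.

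For $J\subseteq\mathbb N$ let $\DD_J=\{\D_j:j\in J\}$. We show that $\FO(\DD_J)$ expresses $|M|\in Z_j$, over the empty signature, if and only if $j\in J$. If $j\in J$, the sentence $\forall v_1\exists v_2\ldots v_k\,\D_j(v_1,\ldots,v_k)$ does so.

Let $j\notin J$, and let $\phi\in\FO(\DD_J)$ be true in a set $M$ of sufficiently large size $n=T(m)\in Z_j$. Fix teams for the subformulas of $\phi$ which show this. The relation tested by an atom has at most $n^\ell<T(m+1)$ elements, where $\ell$ is the length of its arguments, and it cannot have exactly $T(m)$. So it has at most $T(m-1)=\log_2n$. Hence all these relations together involve a set $B$ of $O(\log n)$ members of $M$.

Add one element to $M$. Replace each team by the set of all assignments into the larger set which have the same equality type over $B$ as one of its members. The relations tested by the atoms are unchanged. The other semantic rules remain satisfied, because $n-|B|$ exceeds the number of variables of $\phi$. So $\phi$ is true in a set of size $n+1\notin Z_j$. \qed
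\end{proof}

Our proofs rely on closure under both products and retracts. Disjunctive rules lose the first, and we have just seen that the trichotomy is lost with it. Rules with inequalities in their heads lose the second, and we leave their classification open.

\end{document}
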